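\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exml}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Brauer classes, quotient stacks and finite covers]
{Brauer classes, quotient stacks and finite covers: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
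Edidin, Hassett, Kresch and Vistoli showed that a class in $H^2(X,\G_m)$
comes from an Azumaya algebra exactly when its gerbe is a quotient stack,
and exactly when a flat projective cover kills it. We give a shorter proof
of their full statement, based on one lemma that treats $\G_m$-gerbes and
$\mu_n$-gerbes together. We also reprove their other principal theorem,
that a stack with quasi-finite diagonal has a finite cover by a scheme,
by writing down the cover in one step.
\end{abstract}

\maketitle

\section{Introduction}

A problem about an algebraic stack can often be turned into a problem about
schemes, either by presenting the stack as a quotient by a linear group or
by passing to a finite cover. Edidin, Hassett, Kresch and Vistoli
\cite{EHKV} proved a basic theorem about each of these methods. Their main
theorem \cite[Theorem 3.6]{EHKV} says that a gerbe banded by $\G_m$ or
$\mu_n$ is a quotient stack precisely when its cohomological Brauer class is
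represented by an Azumaya algebra. It remains a standard tool in the study
of the Brauer map; see \cite{GHM} for a recent use. Their finite cover
theorem \cite[Theorem 2.7]{EHKV} characterizes the stacks that have a finite
cover by a scheme.

Here we prove both theorems in their original generality, without using any
result of \cite{EHKV}. The two simplifications are as follows.

(i) \emph{The Brauer criterion} (Theorem \ref{t.brauer}).
The original proof, and the later treatment by twisted sheaves
\cite[\S\S 1.1--1.2]{Ma}, rest on the equivalence between quotient
presentations and faithful vector bundles. They build a bundle of weight one
from a faithful bundle by tensor operations, and they use a further argument
to pass from $\mu_n$ to $\G_m$. We omit these three steps. A nonzero bundle
of \emph{any} weight $w$, on a gerbe of either kind with class $\beta$,
shows that $w\beta$ is an Azumaya class. On a quotient stack the weights
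generate the character group, so $\beta$ itself is an Azumaya class.
In the other direction the quotient presentations are explicit.

(ii) \emph{Finite covers} (Theorem \ref{t.finite}).
Embed a quasi-finite flat atlas $U$ of a stack $F$ in a stack $Z$ finite
over $F$. The cover is the locus of those $d$-tuples in a fiber of $Z$ that
include every point of the corresponding fiber of $U$. This replaces the
reduction to $\Spec\Z$, the normalizations, the Galois theory and the
patching of local covers in the original proof.

In (i) the ingredients are standard, and the gain lies only in the steps
omitted. In particular we do not improve on the known treatment of flat
projective covers by twisted sheaves. The construction in (ii) appears to be
new. Remarks \ref{r.finite} and \ref{r.brauer} give detailed attributions.

Section \ref{s.stacks} fixes conventions on stacks and states the finite
cover theorem. Section \ref{s.gerbes} recalls what we need about gerbes and
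states the Brauer criterion. The proofs are in Section \ref{s.proofs}, whose
three parts can be read independently.

\section{Stacks and finite covers} \label{s.stacks}

\subsection{Stacks}
Let $L$ be a Noetherian scheme. As in \cite{EHKV} and \cite{LMB}, the
diagonal of an algebraic stack is required to be representable, separated
and quasi-compact; it is then of finite type. Finite morphisms are
representable by definition. Flat morphisms of finite presentation are open,
and a stack covered by open substacks that are schemes is a scheme.

We use two foundational results about an algebraic stack $F$ of finite type
over $L$. Both are also inputs to the proof in \cite{EHKV}.

\begin{itemize}
\item[(S1)] \emph{Slicing.} If the diagonal of $F$ is quasi-finite, there is
a flat, quasi-finite, surjective morphism $U\to F$ with $U$ an affine
scheme. See \cite[Lemma 3.3]{KM} or \cite[Theorem 7.1]{R1}. (To make the
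atlas affine, take the disjoint union of finitely many affine open subsets
whose images cover $F$.)
\item[(S2)] \emph{Zariski's Main Theorem.} A representable, separated,
quasi-finite morphism $U\to F$ is the composite of an open immersion
$U\to Z$ and a finite morphism $Z\to F$. See \cite[Theorem 16.5]{LMB}.
Here $Z$ is in general only a stack, even if $U$ is a scheme.
\end{itemize}

\begin{defn}
We call $F$ a \emph{quotient stack} if $F\simeq[Z/G]$ for an algebraic space
$Z$ of finite type over $L$ and an $L$-flat subgroup scheme
$G\subset\GL_{N,L}$.
\end{defn}

The representation $G\subset \GL_N$ defines a vector bundle
$[(Z\times\A^N)/G]$ on $[Z/G]$, which we call the \emph{standard bundle}.
The stabilizer of a geometric point is a subgroup scheme of $G$, so it acts
faithfully on the fiber of this bundle.

\subsection{Results on stacks}
Finite covers were constructed by Seshadri \cite[Theorem 6.1]{Se} for group
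actions, and by Vistoli \cite{Vi} and Laumon and Moret-Bailly
\cite[Theorem 16.6]{LMB} for Deligne--Mumford stacks. The following is
\cite[Theorem 2.7]{EHKV}.

\begin{thm} \label{t.finite}
An algebraic stack $F$ of finite type over a Noetherian scheme $L$ has
quasi-finite diagonal if and only if some scheme $X$, possibly nonseparated,
admits a finite surjection onto $F$.
\end{thm}

\begin{remark} \label{r.finite}
The closest earlier arguments are those of \cite[Theorem 16.6]{LMB} and of
Rydh \cite[Theorem B]{R2}, who also removes the Noetherian hypothesis and
obtains generic flatness. From them we take the use of fiber powers of an
atlas. Recognizing a scheme by means of several projections is also the idea
of \cite[Lemma 4.1]{EHKV}, which is credited there to a reading of \cite{Se}.
The earlier fiber power arguments use tuples of \emph{distinct} points, so
they must keep track of how the size of the fibers varies, and then take a
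closure or an integral closure. We use tuples that \emph{exhaust} a fiber,
with repetitions and extra entries allowed. This condition is already
closed, and it makes sense over all of $F$ at once.
\end{remark}

We also include a quick verification of \cite[Example 2.21]{EHKV}.

\begin{exml} \label{e.cone}
Let $Y=\A^2_{\C}/\{\pm1\}$ be the quadric cone and $Y^\circ$ the complement
of its vertex. Multiplying $\mu_2$-torsors by the double cover
$\A^2\smallsetminus\{0\}\to Y^\circ$ defines an automorphism of
$Y^\circ\times B\mu_2$. Use it to glue two copies of $Y\times B\mu_2$.
The resulting stack is not a quotient stack.
\end{exml}

\section{Gerbes and Brauer classes} \label{s.gerbes}

Throughout this section $X$ is a Noetherian scheme, and cohomology is taken
in the fppf topology. The base $L$ may be $X$, or any Noetherian scheme over
which $X$ is of finite type.

\subsection{Gerbes}
Put $\mu_0=\G_m$, so that $\mu_n$ has character group $\Z/n$ for every
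$n\ge0$. A \emph{$\mu_n$-gerbe} $F\to X$ will always be banded by $\mu_n$.
Thus objects exist locally, any two are locally isomorphic, and for
$x\in F(T)$ there are identifications $\Aut(x)=\mu_n(T)$ compatible with
pullbacks and isomorphisms. We use the classification of gerbes and its
functoriality \cite[IV.3.1, IV.3.4]{Gi}.

\begin{itemize}
\item[(G1)] The $\mu_n$-gerbes are classified by $H^2(X,\mu_n)$, compatibly
with pullback. The class $[F]$ is zero if and only if $F$ has a section, and
then $F\simeq X\times B\mu_n$.
\item[(G2)] Let $F'$ be a $\mu_n$-gerbe, $F$ a $\G_m$-gerbe, and
$\chi\colon\mu_n\to\G_m$ a character. Then $\chi_*[F']=[F]$ if and only if
some $X$-morphism $F'\to F$ induces $\chi$ on automorphism groups.
\end{itemize}

A vector bundle $E$ on a $\mu_n$-gerbe has \emph{weight} $w\in\Z$ if each
automorphism $t$ of each object $x$ acts on $x^*E$ as multiplication
by $t^w$.

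\subsection{Brauer groups}
For a $\PGL_r$-torsor $P\to X$, the stack $[P/\GL_r]$ parametrizes liftings
of $P$ to a $\GL_r$-torsor. It is a $\G_m$-gerbe, and its class is the
boundary $\delta(P)\in H^2(X,\G_m)$. The \emph{Brauer map} is the injective
homomorphism that sends the class of an Azumaya algebra of rank $r^2$ to
$\delta$ of the corresponding torsor \cite[V.4]{Gi}, \cite[IV.2]{Mi}.
We identify $\Br(X)$ with its image. Since $X$ has finitely many connected
components, passing to matrix algebras makes the rank of any Azumaya algebra
constant. So $\Br(X)$ is a subgroup of $H^2(X,\G_m)$, and its elements are
exactly the classes $\delta(P)$.

The following is \cite[Theorem 3.6]{EHKV}. A morphism is called projective
if it is a closed immersion into $\bP(\mathcal E)$, for a coherent sheaf
$\mathcal E$ on the target, followed by the projection.

\begin{thm} \label{t.brauer}
For a Noetherian scheme $X$ and a class $\beta\in H^2(X,\G_m)$, these
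conditions are equivalent:
\begin{itemize}
\item[(i)] $\beta\in\Br(X)$;
\item[(ii)] $\pi^*\beta=0$ for some flat, projective, surjective morphism of
schemes $\pi\colon Y\to X$;
\item[(iii)] the $\G_m$-gerbe of class $\beta$ is a quotient stack.
\end{itemize}
If $n\ge1$ and $\alpha\in H^2(X,\mu_n)$ is any class with image $\beta$,
they are also equivalent to:
\begin{itemize}
\item[(iv)] the $\mu_n$-gerbe of class $\alpha$ is a quotient stack.
\end{itemize}
\end{thm}

We do not assume that $n$ is invertible on $X$, or that $X$ is separated.
Apart from the definitions, descent and (G1)--(G2), the proof uses only the
following form of Serre's theorem, and only for (ii) $\Rightarrow$ (i).
See \cite[Theorem III.8.8 and the proof of Theorem III.9.9]{Ha}.

\begin{itemize}
\item[(P)] Let $f\colon W\to T$ be flat and projective, with $T$ affine and
Noetherian. Let $\cO(1)$ be relatively very ample and let $M$ be a line
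bundle on $W$. For $k\gg0$ the sheaf $f_*M(k)$ is locally free of finite
rank, and $f^*f_*M(k)\to M(k)$ is surjective.
\end{itemize}

\begin{remark} \label{r.brauer}
The relation between Azumaya algebras and bundles of weight one goes back to
Giraud \cite{Gi} and underlies the theory of twisted sheaves
\cite{Ca,dJ,Li}. Lemma \ref{l.weight} below is one direction of this
relation, stated for all weights and both bands. The decomposition by
weights and the presentation $[P/\GL_r]$ are used in \cite{EHKV}. The
implication (i) $\Rightarrow$ (ii) is classical, and its converse appears in
\cite[Prop.\ 3.3.4]{Ca}. We give all of these arguments in full. We do not
need the criterion that a stack with a faithful bundle is a quotient
\cite[Lemma 2.12]{EHKV}, or the descent of the quotient property along flat
projective maps \cite[Lemma 2.13]{EHKV}.
\end{remark}

The stack of Example \ref{e.cone} is a $\mu_2$-gerbe, so we recover
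\cite[Corollary 3.11]{EHKV}. Direct proofs of this consequence are also
known \cite{Be}.

\begin{cor}
If $X$ is the complex quadric cone with its vertex doubled, then some
$2$-torsion class in $H^2(X,\G_m)$ lies outside $\Br(X)$.
\end{cor}

\section{Proofs} \label{s.proofs}

\subsection{Finite covers of stacks}

\begin{proof}[Proof of Theorem \ref{t.finite}]
Suppose that the diagonal is quasi-finite, and take $U\to F$ as in (S1).
This morphism is representable and separated, because $U$ is affine and the
diagonal of $F$ is representable and separated. By (S2), $U$ is open in a
stack $Z$ finite over $F$. Since $F$ is quasi-compact, there is an integer
$d\ge1$ such that every geometric fiber $Z_x$ has at most $d$ points.

Let $Z^d$ be the $d$-fold fiber power of $Z$ over $F$. It is finite over
$F$, and its projections $p_i\colon Z^d\to Z$ are finite. A geometric point
of $Z^d$ consists of a geometric point $x$ of $F$ and points
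$z_1,\dots,z_d$ of the finite scheme $Z_x$. Put
$$N=\{(u,z_1,\dots,z_d) : u\ne z_i\text{ for all }i\}\subset U\times_FZ^d.$$
This is an open substack, since the diagonal of $Z\to F$ is a closed
immersion. The projection $U\times_FZ^d\to Z^d$ is flat and of finite
presentation, so the image of $N$ is open. Let $X\subset Z^d$ be the
complementary reduced closed substack; it is finite over $F$. The fiber of
$N$ over $(x;z_1,\dots,z_d)$ is $U_x\smallsetminus\{z_1,\dots,z_d\}$, so
\begin{equation} \label{eq.list}
(x;z_1,\dots,z_d)\in X\quad\Longleftrightarrow\quad
U_x\subset\{z_1,\dots,z_d\}\ \text{ as sets.}
\end{equation}

Each $U_x$ is nonempty and has at most $d$ points, so its points can be
listed in a $d$-tuple, with repetitions if necessary. Hence $X\to F$ is
surjective. Since $U_x$ is nonempty, \eqref{eq.list} also shows that every
tuple in $X$ has an entry in $U$. Thus the open substacks
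$X\cap p_i^{-1}(U)$ cover $X$. Each of them is finite over the affine scheme
$U$, and so is an affine scheme. Therefore $X$ is a scheme.

Conversely, let $X\to F$ be a finite surjection from a scheme. The first
projection $X\times_FX\to X$ is finite, so $X\times_FX\to X\times_LX$ has
finite geometric fibers. The latter map is the pullback of the diagonal of
$F$ along the surjection $X\times_LX\to F\times_LF$. Hence the diagonal,
which is of finite type, is quasi-finite.
\end{proof}

\begin{remark}
The same construction gives the generic flatness in \cite[Theorem B]{R2} for
our stacks $F$. Let $X_0$ be the open substack of $Z^d$ obtained by
intersecting $U^d$ with the interior of $|X|$, and let $X'$ be its schematic
closure. Then $X'$ is finite over $F$, and it is a scheme because it is
closed in $\bigcup p_i^{-1}(U)$.

As $Z^d\to F$ is finite, any point over a generic point of $F$ is a generic
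point of the Noetherian stack $Z^d$. Such a point is interior to every closed
set containing it. So tuples listing a generic fiber of $U$ lie in $X_0$,
and $X'\to F$ is surjective. Likewise the nowhere dense closed set
$X'\smallsetminus X_0$ has no point over a generic point of $F$. Hence over
a dense open substack of $F$ the scheme $X'$ is open in $U^d$, and therefore
flat. If $F$ is Deligne--Mumford we may take $U\to F$ \'etale, and then
$X'\to F$ is generically \'etale, as in \cite[Theorem 16.6]{LMB}.
\end{remark}

\subsection{The doubled cone}
We verify Example \ref{e.cone}. Split $\C[u,v]=A\oplus M$ into its even and
odd parts, so that $Y=\Spec A$. Suppose that the glued stack is a quotient.
The $(-1)$-eigenbundle of $\mu_2$ on the standard bundle is nonzero, and has
constant rank $r>0$ because the stack is connected. It gives bundles $E_1$
and $E_2$ of rank $r$ on $Y$, with $E_1\simeq E_2\otimes\widetilde M$
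over $Y^\circ$.

Choose a neighborhood $\Spec A_f$ of the vertex on which both $E_i$ are
free, and take sections over the complement of the vertex. Regular functions
on an open subset of $\A^2$ extend across a missing point, so we obtain
$A_f^{\,r}\simeq M_f^{\,r}$. The fiber of $M$ at the vertex has basis $u,v$.
Comparing fibers gives $r=2r$, a contradiction.

\subsection{Gerbes and Azumaya classes}

\begin{lemma} \label{l.weight}
Let $n\ge0$, and let $F\to X$ be a $\mu_n$-gerbe whose class has image
$\beta$ in $H^2(X,\G_m)$. If $F$ carries a vector bundle $E$ of weight $w$
and constant rank $r>0$, then $w\beta\in\Br(X)$.
\end{lemma}

\begin{proof}
For $x\in F(T)$ let $Q_x$ be the $\GL_r$-torsor of bases of $x^*E$.
Any two isomorphisms $x\to y$ induce maps $Q_x\to Q_y$ that differ by a
scalar, and hence induce the same map $Q_x/\G_m\to Q_y/\G_m$. Objects of $F$
exist locally and are locally isomorphic, so the torsors $Q_x/\G_m$ glue to
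a $\PGL_r$-torsor $P$ on $X$. Each $Q_x$ is a lifting of $P_T$. Thus
$x\mapsto Q_x$ is an $X$-morphism $F\to[P/\GL_r]$, and it induces
$t\mapsto t^w$ on automorphism groups. By (G2), $w\beta=\delta(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.brauer}]
Conditions (ii)--(iv) pass to the connected components of $X$, and (i) can
be checked on them. So in proving (i) we may assume that $X$ is connected.
Then every vector bundle on a gerbe over $X$ has constant rank.

\smallskip
\emph{Each of} (iii) \emph{and} (iv) \emph{implies} (i).
Let $F$ be the $\mu_n$-gerbe in question, with $n=0$ in case (iii), and let
$V$ be the standard bundle of a quotient presentation. The universal element
$t$ of $\mu_n$ acts on $V$ by a finite sum $\sum_{w\in\Z/n}e_wt^w$ with
$e_w\in\End(V)$. The axioms of an action say that the $e_w$ are orthogonal
idempotents with sum $1$. So $V$ is the direct sum of the vector bundles
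$V_w=e_wV$, and $V_w$ has weight $w$.

The action is faithful on a geometric fiber, so the $w$ with $V_w\ne0$
generate $\Z/n$. By Lemma \ref{l.weight} they all belong to the subgroup
$$\{w\in\Z/n : w\beta\in\Br(X)\}.$$
This subgroup therefore contains $1$, which is (i).

\smallskip
For the rest of the proof, $F$ denotes the $\G_m$-gerbe of class $\beta$.

\smallskip
(ii) \emph{implies} (i).
By (G1), $F_Y=F\times_XY$ is isomorphic to $Y\times B\G_m$, so it has a line
bundle $M$ of weight $1$. Let $g\colon F_Y\to F$ be the projection, let
$\cO(1)$ be relatively very ample for $\pi$, and put $E=g_*M(k)$. For a flat
morphism $x\colon T\to F$ from a scheme, flat base change identifies $x^*E$
with the direct image of $M(k)$ along $Y\times_XT\to T$.

Apply (P) with $T$ a smooth affine atlas of $F$. For $k\gg0$ it shows that
$E$ is a vector bundle and that $g^*E\to M(k)$ is surjective. Since $\pi$ is
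surjective, $E$ has positive rank. An automorphism $t$ of $x$ acts by $t$ on
$M$ and trivially on $\cO(1)$, so it acts by $t$ on $x^*E$. This applies in
particular to the universal $t$ over $T\times\G_m$, so $E$ has weight $1$.
Lemma \ref{l.weight} gives $\beta\in\Br(X)$.

\smallskip
(i) \emph{implies} (iii) \emph{and} (iv).
Write $\beta=\delta(P)$ for a $\PGL_r$-torsor $P$. Then $F\simeq[P/\GL_r]$,
which is (iii). Let $F'$ be the $\mu_n$-gerbe of class $\alpha$. By (G2)
there is a morphism $F'\to F$ which, fppf locally on $X$, is
$B\mu_n\to B\G_m$. It is affine and of finite type, since its fiber is
$\G_m/\mu_n\simeq\G_m$. Hence $P'=P\times_FF'$ is a scheme of finite type
over $X$. It is a $\GL_r$-torsor over $F'$, so $F'\simeq[P'/\GL_r]$.

\smallskip
(i) \emph{implies} (ii).
With $P$ as above, let $H\subset\GL_r$ be the stabilizer of the first basis
vector. It maps isomorphically onto the stabilizer in $\PGL_r$ of the
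corresponding point of $\bP^{r-1}$. So $Y=P/H$ is the twist of $\bP^{r-1}$
by $P$, and $\pi\colon Y\to X$ is smooth and surjective. The map
$\ell\mapsto\ell^{\otimes r}$ embeds $\bP^{r-1}$ equivariantly as a closed
subscheme of the space of lines in
$(\cO^r)^{\otimes r}\otimes\det^{-1}$, which is a representation of
$\PGL_r$. Twisting this embedding by $P$ shows that $Y$ is a scheme,
projective over $X$. Finally, the $X$-morphism
$$Y=[P/H]\longrightarrow[P/\GL_r]\simeq F$$
gives a section of $F_Y$, so $\pi^*\beta=0$ by (G1).
\end{proof}

\end{document}
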